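\documentclass[10pt]{amsart}

\usepackage{amsfonts,amsmath,amsthm,amssymb,enumerate}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\sgn}{sgn}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\title[Minimal systems with prescribed $K$-theory]{A short construction of minimal systems with prescribed cohomology and $K$-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{37B05, 46L80, 54F15}
\keywords{minimal homeomorphisms, horocycle flow, inverse limits, orbit-breaking algebras}

\begin{document}

\begin{abstract}
Deeley, Putnam and Strung proved that every finite connected CW-complex shares its \v{C}ech cohomology and $K$-theory with a space carrying a minimal homeomorphism. We give a short proof in two steps. Cutting a homology $3$-sphere open along a plane invariant under its horocycle flow produces a point-like minimal system. One inverse limit over this system then inserts the required topology. The proof applies to every compact connected metric space, and it raises the covering dimension by at most three. It also yields, with almost no computation, minimal orbit-breaking relations with $K_0\cong\Z\oplus G_0$ and $K_1\cong G_1$ for arbitrary countable abelian groups $G_0$ and $G_1$.
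\end{abstract}

\maketitle

\setcounter{section}{-1}

\section{Introduction}

A homeomorphism of a compact metric space is \emph{minimal} when all of its orbits are dense. On a finite CW-complex, cohomology alone can rule out such a map: by Fuller's theorem \cite{Ful}, a nonzero Euler characteristic forces a periodic point. Deeley, Putnam and Strung asked whether any such obstruction survives for general spaces \cite[Question 0.1]{DPS19}.

\begin{question}\label{q}
Given a compact metric space $W$, is there a minimal homeomorphism of an infinite compact metric space whose \v{C}ech cohomology and $K$-theory are those of $W$?
\end{question}

They showed that there is one when $W$ is a finite connected CW-complex \cite[Theorem 2.3]{DPS19}; the published account is \cite{DPS23}. Their space is $Z\times W\times Q$, where $Q$ is the Hilbert cube and $Z$ is the point-like minimal space of \cite{DPS18}. To build $Z$, one starts from a Fathi--Herman minimal diffeomorphism of an odd sphere \cite{FH}, finds an invariant line by a Baire category argument, constructs an equivariant tube around it, and blows it up. Hilbert cube manifold theory then shows that $W\times Q$ has enough homeomorphisms for the Glasner--Weiss theorem on generic skew products \cite{GW} to apply. We know of no other proof, and the system of \cite{DPS18} remains the one used in current applications such as \cite{ES}.

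Here we prove the following by a direct construction.

\begin{theorem}\label{main}
For every compact connected metric space $W$ there are an infinite compact connected metric space $X$, a minimal homeomorphism of $X$, and isomorphisms of graded rings
\[
H^*(X)\cong H^*(W),\qquad K^*(X)\cong K^*(W).
\]
Moreover, $\dim X\le \dim W+3$.
\end{theorem}

The proof uses none of the ingredients listed above. Apart from standard topology, it needs only Hedlund's 1936 theorem on the horocycle flow and the fundamental group of one classical $3$-manifold. Two observations account for the saving.

First, the horocycle flow on the Brieskorn sphere $\Sigma(2,3,7)$ is minimal and comes with invariant planes. Slitting a homology sphere along a disc has the effect of removing a ball, so slitting it along a whole invariant plane leaves a point-like minimal system.

Second, the fibre $W$ does not need any homeomorphisms. Continuous maps homotopic to the identity will do, provided that we use them as the bonding maps of an inverse limit instead of conjugating by them. Such maps come from the homotopy extension property. This removes the Hilbert cube, keeps the dimension finite, and lets the fibre change from one stage to the next. When the fibre is $W\times Q$, the same argument gives back the product form of the original theorem (Corollary~\ref{product}).

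Several of the ideas are borrowed. The overall plan, a point-like base followed by an extension, is that of \cite{DPS19}, and obtaining the base as an inverse limit of completions is the method of \cite{DPS18}. Splitting a leaf goes back to Denjoy \cite{Den}. Feeding a slowly varying function on the base into a path of maps of the fibre is the device of Glasner and Weiss \cite{GW}, in the tradition of Anosov and Katok \cite{AK}. Defining a map on an inverse limit from an approximately commuting diagram is due to Mioduszewski \cite{Mio}, and is known to operator algebraists as Elliott's approximate intertwining \cite{Ell}.

The motivation in \cite{DPS19} comes from the classification of $\mathrm{C}^*$-algebras. Its second principal result, also treated in \cite{DPSb}, realizes the groups $\Z\oplus G_0$ and $G_1$ as the $K$-theory of a minimal orbit-breaking relation, for any countable abelian $G_0$ and $G_1$. We obtain this, together with the order structure, by breaking orbits at a fibre of our extension (Theorem~\ref{OB}). The underlying space has the same $K$-theory, which also answers Question A of \cite{DPS23}; that paper settles it for finitely generated groups. We do not treat the further results of \cite{DPS19} on prescribed tracial simplices and on real rank zero.

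Section~\ref{prelim} fixes notation and states the results we quote. Theorem~\ref{main} is proved in Section~\ref{systems}, which involves no operator algebras. Section~\ref{breaking} deals with orbit-breaking.

\section{Preliminaries}\label{prelim}

A \emph{minimal system} $(Z,\zeta)$ is a compact metric space with a minimal homeomorphism. In such a system, for each nonempty open set there is a bound on the time that a forward orbit takes to enter it. If $Z$ is infinite, then $\zeta$ has no periodic points. A subset of a metric space is \emph{$\epsilon$-dense} if every point is at distance less than $\epsilon$ from it. A product of two metric spaces carries the maximum metric.

We write $H^*$ for integral \v{C}ech cohomology and $K^*$ for complex $K$-theory. Both are \emph{continuous}: they take inverse limits of compact metric spaces to direct limits. An inverse limit of compact metric spaces of dimension at most $k$ has dimension at most $k$. By Freudenthal's theorem, every compact connected metric space $W$ is the inverse limit of a sequence of finite connected polyhedra of dimension at most $\dim W$. For the last two facts, see \cite[Section 1.13]{Eng}.

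In this paper, a space is \emph{point-like} if it is the inverse limit of a sequence of compact metric spaces, each homotopy equivalent to a finite CW-complex with the integral homology of a point. The spaces of \cite{DPS18} are of this kind.

\begin{lemma}\label{kunneth}
Let $Z$ be point-like, and let $W$ be a compact metric space homotopy equivalent to a finite CW-complex. Then the projection $Z\times W\to W$ induces isomorphisms on $H^*$ and $K^*$.
\end{lemma}

\begin{proof}
Write $Z=\varprojlim M_n$ as in the definition. Each projection $M_n\times W\to W$ is an isomorphism on $H^*$ by the K\"unneth formula, and hence on $K^*$ by the Atiyah--Hirzebruch spectral sequence. Now use continuity.
\end{proof}

Let $G=\mathrm{PSL}(2,\R)$. Let $B\subset G$ be the subgroup of upper triangular matrices, which is diffeomorphic to $\R^2$ and is the stabilizer of the point $\infty$ on the boundary of the hyperbolic plane. Put $u_t=\left(\begin{smallmatrix}1&t\\0&1\end{smallmatrix}\right)\in B$.

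\begin{theorem}[Hedlund \cite{Hed}]\label{hedlund}
If $\Gamma\subset G$ is discrete and cocompact, then every orbit of the horocycle flow $h_t(\Gamma g)=\Gamma g u_t$ is dense in $\Gamma\backslash G$.
\end{theorem}

An elementary proof, which allows $\Gamma$ to have torsion, can be found in \cite{AD}. We will take $\Gamma$ to be the group of orientation-preserving elements in the reflection group of a hyperbolic triangle with angles $\pi/2$, $\pi/3$, $\pi/7$. This group is discrete and cocompact, and the closed orientable $3$-manifold $M=\Gamma\backslash G$ has
\begin{equation}\label{pi1}
\pi_1(M)\cong\langle a,b,c\mid a^2=b^3=c^7=abc\rangle ;
\end{equation}
see \cite[Section 3]{Mil}.

The rest of this section is needed only in Section~\ref{breaking}. Let $(X,\varphi)$ be an infinite minimal system, and let $Y\subset X$ be nonempty and closed, with $\varphi^k(Y)\cap Y=\emptyset$ for $k\neq0$. The \emph{orbit-breaking relation} $\mathcal{R}_Y$ is the equivalence relation generated by the pairs $(x,\varphi(x))$ with $x\notin Y$. Each of its classes contains a half-orbit and is therefore dense. Its $\mathrm{C}^*$-algebra is the simple nuclear algebra
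\[
A_Y=\mathrm{C}^*\big(C(X),\,uC_0(X\setminus Y)\big)\subset C(X)\rtimes_\varphi\Z,
\]
where $u$ is the unitary with $ufu^*=f\circ\varphi^{-1}$. We will compute $K_*(A_Y)$ from the following.

\begin{theorem}[{Exel \cite[Theorem 7.1]{Exe}}]\label{exel}
Let $\alpha\colon I\to J$ be an isomorphism between two ideals of a $\mathrm{C}^*$-algebra $A$, and let $A\rtimes_\alpha\Z$ be the partial crossed product. There is a six-term exact sequence
\[
\cdots\to K_j(J)\to K_j(A)\to K_j(A\rtimes_\alpha\Z)\to K_{j+1}(J)\to\cdots
\]
in which the middle map is induced by the inclusion of $A$.
\end{theorem}

\section{Minimal systems}\label{systems}

\subsection{A point-like system from the horocycle flow}

Let $\Gamma$ and $M$ be as in \eqref{pi1}. Fix a Riemannian metric on $M$, and write $h=h_1$ for the time-one map of the horocycle flow.

\begin{lemma}\label{seed}
The manifold $M$ is an integral homology sphere, the diffeomorphism $h$ is minimal, and there is an injectively immersed plane $L\subset M$ with $h(L)=L$.
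\end{lemma}

\begin{proof}
In $H_1(M)$ put $e=a+b+c$, so that $2a=3b=7c=e$. Then $42e=21e+14e+6e$, whence $e=0$. Thus $a,b,c$ have pairwise coprime orders and sum to zero, so they all vanish. By Poincar\'e duality, $M$ is a homology sphere.

Let $E$ be a minimal set of $h$. Each $h_t(E)$ is again a minimal set of $h$, so it is either equal to $E$ or disjoint from it. The union of these sets over $t\in[0,1]$ is closed and invariant under the flow, so it is $M$ by Theorem~\ref{hedlund}. The set $S=\{t\mid h_t(E)=E\}$ is a closed subgroup of $\R$ containing $1$. Suppose that $S\ne\R$. Then $h_t(x)\mapsto t+S$, for $x\in E$, defines a continuous map from $M$ to the circle $\R/S$. Since $H^1(M)=0$, it lifts to a continuous function $F\colon M\to\R$, and $F\circ h_t=F+t$. This is impossible because $F$ is bounded. Hence $S=\R$ and $E=M$.

Finally, $\Gamma$ is countable and its nontrivial elements fix at most two boundary points each. So there is $g\in G$ such that $g\cdot\infty$ has trivial stabilizer in $\Gamma$, that is, $\Gamma\cap gBg^{-1}=\{1\}$. Then $b\mapsto\Gamma gb$ is an injective immersion of $B$. Its image $L$ is invariant, since $h$ acts on it by $b\mapsto bu_1$.
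\end{proof}

For a smoothly embedded closed $2$-disc $D\subset M$, give $M\setminus D$ its \emph{path metric}, the infimum of the lengths of paths avoiding $D$. Let $M_D$ be the completion. The inclusion of $M\setminus D$ extends to a map $M_D\to M$, which sends the added points into $D$.

\begin{lemma}\label{slit}
The space $M_D$ is a compact $3$-manifold with boundary, and it has the integral homology of a point.
\end{lemma}

\begin{proof}
Choose a tubular chart in which $D=\{(x,0)\in\R^2\times\R\mid |x|\le1\}$. All Riemannian metrics on $M$ are bi-Lipschitz equivalent, so we may assume that ours is Euclidean near $D$. The map
\[
(x,t)\mapsto\big(x,\ t+\sgn(t)\max\{1-|x|,0\}\big)
\]
is a homeomorphism from $\R^3\setminus D$ onto the complement of the solid double cone $\{|x|+|t|\le1\}$, and it is bi-Lipschitz for the path metrics. Completing therefore attaches the boundary sphere of this cone, which consists of the two sides of $D$. So $M_D$ is a compact manifold with interior $M\setminus D$. By duality,
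\[
H_i(M_D)\cong H_i(M\setminus D)\cong H^{3-i}(M,D)\cong\tilde H^{3-i}(M),
\]
which is $\Z$ for $i=0$ and zero otherwise.
\end{proof}

\begin{theorem}\label{base}
There is an infinite minimal system $(Z,\zeta)$ with $Z$ connected, point-like and of dimension at most three.
\end{theorem}

\begin{proof}
Identify $L$ with $\R^2$. Choose closed round discs $D_1,D_2,\dots$ with union $L$, growing so quickly that
\[
h^{-1}(D_n)\cup D_n\cup h(D_n)\subset D_{n+1}.
\]
Put $M_n=M_{D_n}$. Each of $h^{-1}$, $\id$ and $h$ carries $M\setminus D_{n+1}$ into $M\setminus D_n$ and is Lipschitz for the path metrics. So each extends to a map $M_{n+1}\to M_n$. Let $Z=\varprojlim M_n$, with the extensions of $\id$ as bonding maps. By Lemma~\ref{slit}, $Z$ is connected, point-like and of dimension at most three.

Let $q\colon Z\to M$ be the natural map. A point of $M\setminus L$ has exactly one preimage in each $M_n$, and hence exactly one in $Z$. Since $L$ has measure zero, $M\setminus L$ is dense in every $M_n$. It follows that $Z_0=q^{-1}(M\setminus L)$ is dense in $Z$.

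The extensions of $h$ and $h^{-1}$ commute with the bonding maps, because they do so on a dense set. They therefore induce continuous self-maps of $Z$, and these are mutually inverse on $Z_0$, hence on $Z$. We obtain a homeomorphism $\zeta$ with $q\circ\zeta=h\circ q$.

If $F\subset Z$ is nonempty, closed and invariant, then $q(F)=M$ because $h$ is minimal. So $F$ contains every one-point fibre of $q$. Thus $F\supset Z_0$, and $F=Z$.
\end{proof}

\subsection{Minimal extensions}

In this subsection $(Z,\zeta)$ is an arbitrary infinite minimal system. We consider nonempty compact metric spaces $W$ with the following property.
\begin{itemize}
\item[$(*)$] For all $v,w\in W$ there is a homotopy $(H_t)_{t\in[0,1]}$ of self-maps of $W$ with $H_0=\id$ and $H_1(v)=w$.
\end{itemize}
Every finite connected CW-complex satisfies $(*)$: apply the homotopy extension property to a path from $v$ to $w$.

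\begin{lemma}\label{sweep}
Suppose that $W$ satisfies $(*)$, and let $\epsilon>0$. There is a homotopy $(H_t)$ with $H_0=\id_W$ such that $\{H_t(v)\mid t\in[0,1]\}$ is $\epsilon$-dense for every $v\in W$.
\end{lemma}

\begin{proof}
Given $(v,w)\in W\times W$, run the homotopy from $(*)$ forwards and then backwards. This is a loop of maps based at $\id$. Its middle map sends $v'$ to a point at distance less than $\epsilon$ from $w'$, for all $(v',w')$ in a neighbourhood of $(v,w)$. Cover $W\times W$ by finitely many such neighbourhoods, and run the corresponding loops one after another.
\end{proof}

Next we let the base system run this homotopy slowly.

\begin{lemma}\label{slow}
Suppose that $W$ satisfies $(*)$, and let $\epsilon>0$. There are a homotopy $(H_t)$ with $H_0=\id_W$, a continuous function $\theta\colon Z\to[0,1]$ and an integer $N\ge1$ such that the maps $\gamma^z=H_{\theta(z)}$ satisfy the following for all $z\in Z$ and $w\in W$:
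\begin{enumerate}
\item $d\big(\gamma^{\zeta z}(w),\gamma^z(w)\big)\le\epsilon$;
\item the points $\big(\zeta^kz,\gamma^{\zeta^kz}(w)\big)$, $0\le k\le N$, are $\epsilon$-dense in $Z\times W$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $(H_t)$ from Lemma~\ref{sweep}, applied with $\epsilon/2$. Choose $r\ge1$ so that any $r+1$ consecutive points of a $\zeta$-orbit are $\epsilon$-dense in $Z$. Then choose an integer $K\ge r$ so that
\[
|s-t|\le r/K\quad\Longrightarrow\quad d\big(H_s(w),H_t(w)\big)<\epsilon/2\ \text{ for all }w\in W.
\]
Fix $z_0\in Z$. The points $\zeta^kz_0$ are distinct, so there is a continuous $\chi\colon Z\to[0,1]$ with $\chi(\zeta^kz_0)=0$ for $0\le k<K$ and $\chi(\zeta^kz_0)=1$ for $K\le k<2K$. Put
\[
\theta=\frac1K\sum_{i=0}^{K-1}\chi\circ\zeta^i .
\]
Then $|\theta\circ\zeta-\theta|\le1/K$, which gives (1). Also $\theta(\zeta^kz_0)=k/K$ for $0\le k\le K$.

Let $w\in W$ and $(z',w')\in Z\times W$. Choose $t$ with $d(H_t(w),w')<\epsilon/2$. There are $r+1$ consecutive integers $k\in[0,K]$ with $|k/K-t|\le r/K$. All of them satisfy $d(H_{k/K}(w),w')<\epsilon$, and one of them satisfies $d(\zeta^kz_0,z')<\epsilon$. So for $z=z_0$ and every $w$, the points in (2) with $0\le k\le K$ are already $\epsilon$-dense. By compactness, the same holds for all $z$ in a neighbourhood of $z_0$ and every $w$. Every forward orbit enters this neighbourhood within some fixed time $N_0$, and we take $N=N_0+K$.
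\end{proof}

\begin{theorem}\label{extension}
Let $p_n\colon W_{n+1}\to W_n$, $n\ge1$, be continuous maps between spaces satisfying $(*)$. There are continuous maps
\[
f_n\colon Z\times W_{n+1}\to Z\times W_n,\qquad f_n(z,w)=\big(z,g_n^z(w)\big),
\]
with $f_n$ homotopic to $\id\times p_n$, such that $X=\varprojlim(Z\times W_n,f_n)$ admits a minimal homeomorphism $\varphi$. The projection $\pi\colon X\to Z$ is onto and satisfies $\pi\circ\varphi=\zeta\circ\pi$.
\end{theorem}

\begin{proof}
\emph{The space.} We choose compatible metrics $d_n$ on $W_n$ along with the maps, starting from any $d_1$. Suppose that $d_1,\dots,d_n$ and $f_1,\dots,f_{n-1}$ have been chosen. Take $\epsilon_n>0$ so small that
\begin{enumerate}[(a)]
\item $2N_{n-1}\epsilon_n\le\epsilon_{n-1}$, if $n>1$;
\item any two points of $Z\times W_n$ at distance less than $2\epsilon_n$ have images at distance less than $1/n$ in $Z\times W_m$, for every $m\le n$.
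\end{enumerate}
Lemma~\ref{slow}, applied to $(W_n,d_n)$ and $\epsilon_n$, provides maps $\gamma_n^z$ and an integer $N_n$. Put $g_n^z=\gamma_n^z\circ p_n$. Replacing $\theta$ by $s\theta$, $s\in[0,1]$, gives a homotopy from $\id\times p_n$ to $f_n$. With $d$ any compatible metric on $W_{n+1}$, set
\[
d_{n+1}(w,w')=d(w,w')+\max_{z\in Z}d_n\big(g_n^z(w),g_n^z(w')\big).
\]
This is again a compatible metric, and it makes every $g_n^z$ $1$-Lipschitz. Note that $\epsilon_{n+1}\le\epsilon_n/2$ by (a).

Call $x=(x_n)\in\prod W_n$ a \emph{thread over $z$} if $x_n=g_n^z(x_{n+1})$ for all $n$. Then $X$ is the space of pairs $(z,x)$ with $x$ a thread over $z$. By compactness there is a thread over every $z$, so $\pi$ is onto.

\emph{The homeomorphism.} Let $x$ be a thread over $z$, and let $z'$ be $\zeta z$ or $\zeta^{-1}z$. We claim that there is exactly one thread $y$ over $z'$ with
\begin{equation}\label{close}
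d_n(x_n,y_n)\le2\epsilon_n\quad\text{for all }n.
\end{equation}
If $y$ and $y'$ are two such threads, then $d_n(y_n,y_n')\le d_m(y_m,y_m')\le4\epsilon_m$ for all $m\ge n$, so $y=y'$. For existence, fix $m$. Put $y_n=x_n$ for $n\ge m$, and put $y_n=g_n^{z'}(y_{n+1})$ for $n<m$. For $n<m$, Lemma~\ref{slow}(1) and the Lipschitz property give
\[
d_n(x_n,y_n)=d_n\big(g_n^z(x_{n+1}),g_n^{z'}(y_{n+1})\big)\le\epsilon_n+d_{n+1}(x_{n+1},y_{n+1}),
\]
so \eqref{close} holds by downward induction. Any limit point of these sequences as $m\to\infty$ is a thread over $z'$ satisfying \eqref{close}. This proves the claim.

Define $\varphi(z,x)=(\zeta z,y)$, where $y$ is the thread over $\zeta z$ satisfying \eqref{close}. Since \eqref{close} is symmetric in $x$ and $y$, the case $z'=\zeta^{-1}z$ of the claim shows that $\varphi$ is bijective. Since \eqref{close} is a closed condition, $\varphi$ has closed graph. As $X$ is compact, $\varphi$ is a homeomorphism.

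\emph{Minimality.} Fix $(z,x)\in X$ and write $\varphi^k(z,x)=(\zeta^kz,x^k)$. Fix $n$, and let $0\le k\le N_n$. By \eqref{close} and (a), the $(n+1)$st coordinate barely moves during this time:
\[
d_{n+1}(x^k_{n+1},x_{n+1})\le2N_n\epsilon_{n+1}\le\epsilon_n .
\]
Applying the $1$-Lipschitz map $g_n^{\zeta^kz}$ and writing $w=p_n(x_{n+1})$, we get
\[
d_n\big(x_n^k,\gamma_n^{\zeta^kz}(w)\big)\le\epsilon_n.
\]
By Lemma~\ref{slow}(2), the points $(\zeta^kz,x^k_n)$ are therefore $2\epsilon_n$-dense in $Z\times W_n$. By (b), for each $m\le n$ the image of the orbit in $Z\times W_m$ comes within $1/n$ of the image of any given point of $X$. Since $n$ is arbitrary, the orbit is dense in $X$.
\end{proof}

\subsection{Prescribed cohomology and $K$-theory}

\begin{proof}[Proof of Theorem~\ref{main}]
Write $W=\varprojlim(W_n,p_n)$, where the $W_n$ are finite connected CW-complexes of dimension at most $\dim W$. If $W$ is itself a finite CW-complex, simply take $W_n=W$ and $p_n=\id$. Apply Theorem~\ref{extension} to this sequence and to the system $(Z,\zeta)$ of Theorem~\ref{base}. The resulting minimal system $(X,\varphi)$ is infinite because it maps onto $Z$. It is connected and has dimension at most $\dim W+3$ because the same is true of each $Z\times W_n$.

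Let $E^*$ be either $H^*$ or $K^*$. We have $f_n^*=(\id\times p_n)^*$, so continuity and Lemma~\ref{kunneth} give ring isomorphisms
\[
E^*(X)\cong\varinjlim\big(E^*(Z\times W_n),(\id\times p_n)^*\big)\cong\varinjlim\big(E^*(W_n),p_n^*\big)\cong E^*(W).\qedhere
\]
\end{proof}

The formulation in \cite{DPS19} names a particular space. It too follows from Theorem~\ref{extension}. Two facts about Hilbert cube manifolds are used for this, and nowhere else.

\begin{corollary}\label{product}
Let $W$ be a finite connected CW-complex, and let $(Z,\zeta)$ be any infinite minimal system with $Z$ point-like. Then $Z\times W\times Q$ admits a minimal homeomorphism and has the same \v{C}ech cohomology and $K$-theory as $W$.
\end{corollary}

\begin{proof}
The space $W\times Q$ is a connected Hilbert cube manifold \cite[Theorem 44.1]{Cha}. In such a manifold, any point can be carried to any other by an isotopy starting at the identity \cite{AC}. So $W\times Q$ satisfies $(*)$ with every $H_t$ a homeomorphism, and the homotopies built in Lemma~\ref{sweep} then consist of homeomorphisms as well. Carry out the construction of Theorem~\ref{extension} with $W_n=W\times Q$ and $p_n=\id$. Each $f_n$ is a homeomorphism, so $X$ is homeomorphic to $Z\times W\times Q$. The isomorphisms come from Lemma~\ref{kunneth} and the contractibility of $Q$.
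\end{proof}

\begin{remark}
Connectedness cannot simply be dropped: the answer to Question~\ref{q} is negative when $W$ is the disjoint union of a circle and a point. Indeed, a space $X$ with $H^0(X)\cong\Z^2$ has two components, and a minimal homeomorphism exchanges them. So $H^1(X)$ is the sum of two isomorphic groups and cannot be $\Z$.
\end{remark}

\section{$K$-theory and orbit-breaking}\label{breaking}

We first recall a standard way of realizing groups.

\begin{lemma}\label{moore}
For countable abelian groups $G_0$ and $G_1$, there is an inverse sequence $(W_n,p_n)$ of finite connected CW-complexes of dimension at most four with $\varinjlim\tilde K^j(W_n)\cong G_j$ for $j=0,1$.
\end{lemma}

\begin{proof}
Fix $k\in\{2,3\}$. Present a finitely generated abelian group $A$ as the cokernel of an injection $\Z^a\to\Z^b$. This injection is induced on cohomology by a map from a wedge of $b$ $k$-spheres to a wedge of $a$ $k$-spheres. The mapping cone $P(A)$ has $\tilde K^{k+1}\cong A$ and $\tilde K^k=0$. A homomorphism $A\to A'$ lifts to the presentations. Maps between wedges of $k$-spheres are determined up to homotopy by their effect on cohomology, so this lift gives a homotopy commutative square, and hence a pointed map $P(A')\to P(A)$ inducing the homomorphism. Now write $G_j$ as an increasing union of finitely generated subgroups $G_{j,n}$. Take $W_n=P(G_{0,n})\vee P(G_{1,n})$, using $k=3$ in the first summand and $k=2$ in the second.
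\end{proof}

The next proof treats $A_Y$ as a partial crossed product. This point of view is well known; see, for instance, \cite{Ada,Ket}.

\begin{theorem}\label{OB}
Let $G_0$ and $G_1$ be countable abelian groups. There are an infinite minimal system $(X,\varphi)$, with $X$ connected and finite-dimensional, and a nonempty closed set $Y\subset X$ meeting each orbit at most once, such that
\[
K_0(A_Y)\cong K^0(X)\cong\Z\oplus G_0,\qquad K_1(A_Y)\cong K^1(X)\cong G_1 .
\]
The class of the unit is $(1,0)$, and $K_0(A_Y)_+=\{(n,g)\mid n>0\}\cup\{0\}$.
\end{theorem}

\begin{proof}
Apply Theorem~\ref{extension} to the base of Theorem~\ref{base} and the sequence of Lemma~\ref{moore}. As in the proof of Theorem~\ref{main}, $X$ is connected and finite-dimensional, with $K^0(X)\cong\Z\oplus G_0$ and $K^1(X)\cong G_1$. The first coordinate in $K^0(X)$ is the rank.

Fix $z_0\in Z$ and let $Y=\pi^{-1}(z_0)$. This set meets each orbit at most once because $\zeta$ has no periodic points. By Lemma~\ref{kunneth}, each inclusion $\{z_0\}\times W_n\to Z\times W_n$ is an isomorphism on $K$-theory. By continuity, so is the inclusion $Y\to X$. Therefore
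\[
K_*\big(C_0(X\setminus Y)\big)=0 .
\]

Let $\alpha\colon C_0(X\setminus Y)\to C_0(X\setminus\varphi(Y))$ be given by $\alpha(f)=f\circ\varphi^{-1}$. The canonical surjection $C(X)\rtimes_\alpha\Z\to A_Y$ respects the dual circle actions and is injective on the fixed point algebra $C(X)$. It is therefore an isomorphism \cite[Proposition 2.9]{Exe}. In Theorem~\ref{exel} the groups $K_j(J)$ now vanish, so the unital inclusion $C(X)\subset A_Y$ induces an isomorphism on $K$-theory.

It remains to find the positive cone. The algebra $A_Y$ has tracial states, since $\varphi$ has invariant probability measures. Any tracial state $\tau$ restricts to a probability measure on the connected space $X$, so $\tau_*(n,g)=n$. As $A_Y$ is simple, $\tau$ is faithful, and so every nonzero positive class has $n>0$.

For the converse we use the known regularity of these algebras. Since $\dim X<\infty$, the crossed product $C(X)\rtimes_\varphi\Z$ absorbs the Jiang--Su algebra $\mathcal{Z}$ \cite{TW}. The subalgebra $A_Y$ is centrally large \cite{AP}, so it absorbs $\mathcal{Z}$ too \cite{ABP}. In a simple unital exact $\mathcal{Z}$-stable algebra with traces, a $K_0$-class that is strictly positive on every tracial state is positive \cite{Ror}. Hence $(n,g)$ is positive whenever $n>0$.
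\end{proof}

\end{document}
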